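\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\D}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\Dt}{\Delta_{\mathrm{tor}}}
\newcommand{\Df}{\Delta_{\mathrm{ft}}}
\newcommand{\Dom}{\mathrm{Dom}_\Delta}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\uH}{\underline H}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\uEnd}{\underline{\mathrm{End}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
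\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Classification of stability conditions on torsion $F$-gauges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a perfect field of positive characteristic. We classify the Bridgeland stability conditions on $\Perf_{\mathrm{tor}}(k^{\mathrm{Syn}})$ whose semistable objects have mass bounded away from zero. These include all stability conditions with the support property. Up to autoequivalence and rescaling, each is determined by a uniformly discrete subset of the cylinder $\CC/\ZZ$. Its stable objects are diagonal dominoes indexed by the straight segments between these points, together with twists of simple Dieudonn\'e modules. Zhang's Harder--Narasimhan theory and its Christoffel dominoes are the case of the square lattice. An example shows that the classification fails if one assumes only local finiteness.
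\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a perfect field $k$ of characteristic $p$ with Witt ring $W$, and put $\D:=\Perf_{\mathrm{tor}}(k^{\mathrm{Syn}})$. Ekedahl \cite{Eke86} identified $\D$ with the category of torsion coherent complexes over the Raynaud ring, where it carries the diagonal $t$-structure with heart $\Dt$. Zhang \cite{Zha} recently proved that $Z_\Delta=-\deg+\ii\rk$ defines a Bridgeland stability condition $\sigma_\Delta$ with this heart, and determined its stable objects and its semistable categories. We extend these results from $\sigma_\Delta$ to every stability condition on $\D$ with the support property.

The Grothendieck group of $\D$ has infinite rank. It has a basis consisting of the class $\delta$ of a Dieudonn\'e module of length one and classes $e_j-e_{j-1}$, $j\in\ZZ$. We call the classes $e_b-e_a+d\delta$ with $a\ne b$ \emph{roots}. A sequence $z=(z_j)_{j\in\ZZ}$ of complex numbers defines a central charge by
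\[
 Z_z(\delta)=-1,\qquad Z_z(e_b-e_a)=z_b-z_a .
\]
Write $z_j=x_j+\ii y_j$ and call $y_j$ the \emph{height} of $j$. The sequence is \emph{increasing} if $y_j<y_{j+1}$ for all $j$. It is \emph{separated} if the distances between its terms in $\CC/\ZZ$ have a positive lower bound. It is \emph{admissible} if it is increasing, or if it is separated with nondecreasing heights. The points of $\bigcup_j(z_j+\ZZ)$ are the \emph{marked points}. A \emph{segment} is a straight path from $z_a$ to $z_b-d$, with $a<b$ and $d\in\ZZ$, whose interior contains no marked point.

\medskip\noindent\textbf{Theorem A} (Stable objects and semistable categories: Theorems~\ref{thm:stable} and~\ref{thm:slices})\textbf{.}
\emph{Every admissible sequence $z$ defines a stability condition $\sigma_z=(Z_z,\cP_z)$ on $\D$. If $z$ is increasing, its heart is $\Dt$.}
\begin{enumerate}
\item[(i)] \emph{Up to shift, the stable objects of root class are explicit diagonal dominoes $U_\gamma$, one for each segment $\gamma$. The other stable objects are shifts of Breuil--Kisin twists of simple finite-length Dieudonn\'e modules.}
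\item[(ii)] \emph{For $0<\phi<1$ there is an exact equivalence $\cP_z(\phi)\simeq\bigoplus_\ell\mathcal N(I_\ell)$. Here $\ell$ runs over the lines of direction $e^{\ii\pi\phi}$ in $\CC/\ZZ$, the interval $I_\ell\subseteq\ZZ$ numbers the consecutive segments on $\ell$, and $\mathcal N(I)$ is the category of graded $W[u,t]/(ut-p)$-modules of finite length supported in the degrees $I$.}
\end{enumerate}

For $z_j=\ii j$ we have $\sigma_z=\sigma_\Delta$, and Theorem A specializes to \cite[Theorem~C]{Zha}. Our proof does not use the classification of string and band modules on which that theorem rests.

The main result is a converse. Define the \emph{systole} $\sys(\sigma)$ of $\sigma=(Z,\cP)$ as the infimum of $|Z(E)|$ over the nonzero semistable objects $E$. The support property with respect to any lattice of finite rank implies $\sys(\sigma)>0$.

\medskip\noindent\textbf{Theorem B} (Classification: Theorem~\ref{thm:main})\textbf{.}
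\emph{Up to rescaling by $\CC$, the stability conditions on $\D$ of positive systole are exactly the $\Psi\sigma_z$, where $\Psi$ is an exact autoequivalence of $\D$ and $z$ is separated with nondecreasing heights. The orbit of $\sigma_z$ under autoequivalences depends only on the subset $\{z_j\}\subset\CC/\ZZ$ up to translation.}
\medskip

The subsets that occur are the uniformly discrete ones that are unbounded towards both ends of the cylinder. The proof also shows that a stability condition of positive systole is determined up to autoequivalence by its central charge. In particular, $\sigma_\Delta$ is the only stability condition with central charge $Z_\Delta$, up to autoequivalence. The hypothesis on the systole cannot be replaced by Bridgeland's local finiteness.

\medskip\noindent\textbf{Theorem C} (Theorem~\ref{thm:exotic})\textbf{.}
\emph{There is a locally finite stability condition on $\D$ that is not obtained from any $\sigma_z$, with $z$ admissible, by an autoequivalence and a rescaling.}
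\medskip

We do not classify the stability conditions of systole zero.

The closest analogue of Theorem B is the theorem of Ishii--Ueda--Uehara \cite{IUU} that, for the minimal resolution of a complex $A_n$-singularity, the component of the stability manifold described by Bridgeland \cite{Bri09} is the only one. Fushimi \cite{Fus} extends this to partial crepant resolutions of type $A$. Bapat--Deopurkar--Licata \cite{BDL} treat the $2$-Calabi--Yau categories of Dynkin quivers. Ouchi \cite{Ouc} proves that autoequivalences permute the components transitively for a twisted K3 surface. These results concern categories linear over a field and lattices of finite rank, whereas $\D$ is only $\ZZ_p$-linear and has infinite rank. The description of stable objects by straight segments follows the pattern of Thomas \cite{Tho} and Haiden--Katzarkov--Kontsevich \cite{HKK}.

From \cite{IUU} we take the plan of finding stable point-like objects and moving them to standard position one after another. The steps need different arguments here. We measure $\Hom$ groups by their dimensions as perfect unipotent groups, and in this sense $\D$ is $2$-Calabi--Yau. The semilinearity of Frobenius then yields stable objects of class $\delta$ whose self-extension groups over $\bar k$ are all finite. Section~\ref{sec:untwist} moves such an object to standard position by a procedure modelled on the relaxation of laminations on a punctured disc \cite{DW,YH}. The autoequivalence $\Psi$ is an infinite composite of the resulting moves.

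\medskip\noindent\textbf{Notation and conventions.}
We suppress Ekedahl's equivalence from the notation. We write $\Hom^n(E,F)=\Hom(E,F[n])$, and $\{j\}$ for the Breuil--Kisin twist. The functors $H^n$ and $\widetilde H^n$ are cohomology for the standard and the diagonal $t$-structure, and $\chi$ is the alternating sum of $W$-lengths. The letter $\sigma$ always denotes a stability condition.

\section{Preliminaries}

\subsection{$F$-gauges and diagonal dominoes}

Put $A=W[u,t]/(ut-p)$ with $\deg u=1$ and $\deg t=-1$. A \emph{gauge} is a graded $A$-module. An object $E$ of $\D$ is a bounded complex of finitely generated gauges with $p$-power torsion cohomology, together with a Frobenius-semilinear isomorphism $\tau\colon E^\infty\to E^{-\infty}$ between its colimits along $u$ and $t$ \cite{Bha}. Its arrows are $u_j\colon E^j\to E^{j+1}$ and $t_j\colon E^{j+1}\to E^j$. It has \emph{level} $[a,b]$ if $t_j$ is a quasi-isomorphism for $j<a$ and $u_j$ is one for $j\ge b$. The dual $E^\vee$ then has level $[-b,-a]$. Write $k_j$ for $k$ placed in level $j$, and put $U(j,d):=U_d\{1-j\}$, where $U_d$ is the elementary domino.

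We use the following facts from \cite[\S2, Lemmas~3.10 and~3.11, Proposition~3.16, Theorem~4.24]{Zha}. Most of them go back to \cite{Eke86}.
\begin{enumerate}
\item[(Z1)] The heart $\Dt$ is noetherian and has a torsion pair $(\Df,\Dom)$. The objects of $\Df$ are the finite sums of twists $Q\{-j\}$ of finite-length Dieudonn\'e modules, and $Q\{-j\}$ has level $[j,j+1]$. The objects of $\Dom$, the diagonal dominoes, are the iterated extensions of the $U(j,d)$. The object $U(j,d)$ has level $[j-1,j+1]$ and contains $U(j,d-1)$ with quotient in $\Df$. Also $U(j,0)=k_j[-1]$.
\item[(Z2)] Put $\deg E=\chi(E^{-\infty})$ and $\rk^jE=\chi(E^{-\infty})-\chi(E^j)$. The object $Q\{-j\}$ has all ranks zero and degree the length of $Q$. The object $U(j,d)$ has degree $d$, and its only nonzero rank is $\rk^j=1$.
\item[(Z3)] For $E\in\Dt$, the complex $E^{-\infty}$ has cohomology in degrees $0$ and $1$. The $E\in\Dt$ with $E^{-\infty}=0$ are the $G[-1]$ with $G$ a gauge of finite length.
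\item[(Z4)] For $\varphi\colon\ZZ\to\ZZ$, the Nygaard modification $E\mapsto E(\varphi)$ is an autoequivalence preserving $\Dt$ and each $\rk^j$. It adds $\sum_j\varphi(j)\rk^jE$ to the degree and sends $U(j,d)$ to $U(j,d+\varphi(j))$. If $N_j$ is the modification by the indicator function of $j$, then $(N_j^{-1}E)^{-\infty}$ is a Frobenius twist of $E^j$.
\end{enumerate}
On Raynaud modules, the modification replaces the differential entering internal degree $j$ by $F^{\varphi(j)}d$, and twists each internal degree by Frobenius to keep the differentials $W$-linear. The periodicity condition on $\varphi$ in \cite[Definition~2.8]{Zha} serves only to normalize these twists. We allow every $\varphi$ and leave internal degree $0$ untwisted.

Let $\Lambda$ be the group of finite sums $d\delta+\sum_jm_je_j$ with integer coefficients and $\sum_jm_j=0$. Give it the symmetric pairing for which the $e_j$ are orthonormal and $(\delta,-)=0$. This pairing is even and positive semidefinite. The classes of square $2$ are the roots. The classes of square $0$ are the multiples of $\delta$, which we call \emph{imaginary}. Put
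\[
 [E]:=\deg(E)\,\delta+\sum_j\rk^j(E)\,(e_j-e_{j-1}).
\]

\begin{lemma}
The map $E\mapsto[E]$ is an isomorphism $K_0(\D)\to\Lambda$.
\end{lemma}

\begin{proof}
It is surjective by (Z2). Any class in $K_0(\D)$ is a combination of classes of $F$-gauges $G$ of level $[m+1,n-1]$, for some $m,n$. View such a $G$ as a representation of the doubled cycle with vertices $m,\dots,n$, where $\tau$ identifies $n$ with $m$. The arrows $u_m$ and $t_{n-1}$ are divisible by $p$, and $ut=tu=p$, so all long paths act by zero. Hence $G$ is an iterated extension of representations with zero arrows. These are sums of copies of the $k_j$, $m<j<n$, and of one $F$-gauge of degree $1$. The images of these objects in $\Lambda$ are linearly independent, which proves injectivity.
\end{proof}

\subsection{Dimensions of extension groups}

We use the abelian category of perfections of commutative unipotent algebraic $k$-groups, regarded as \'etale sheaves on perfect $k$-algebras \cite{Ser,Mil}. A connected such group is an iterated extension of copies of $\mathbb G_a$. So it has trivial $H^1(k,-)$, and it has a nonzero $k$-point unless it is zero. A finite-length $W$-module $V$ defines the connected group $B\mapsto W(B)\otimes_WV$, whose dimension is the length of $V$.

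For $G\in\D$, the complex $R\Gamma(B^{\mathrm{Syn}},G)$ is the fibre of $t^{-\infty}-\tau u^\infty\colon W(B)\otimes G^0\to W(B)\otimes G^{-\infty}$. Let $\uH^n(G)$ be its cohomology sheaves, and put
\[
 \uHom^n(E,F):=\uH^n(E^\vee\otimes F),\qquad \hom^n(E,F):=\dim\uHom^n(E,F).
\]
Triangles in either variable give long exact sequences of these groups. There is also a long exact sequence
\begin{equation}\label{eq:les}
 \cdots\to\uHom^n(E,F)\to\Hom^n_A(E,F)\xrightarrow{\,f\mapsto f^{-\infty}-\tau f^\infty\tau^{-1}}\Hom^n_W(E^{-\infty},F^{-\infty})\to\cdots,
\end{equation}
where $\Hom_A$ is computed in the derived category of gauges. We record two consequences.
\begin{enumerate}
\item[(H1)] The $\bar k$-points of $\uHom^n(E,F)$ are $\Hom^n(E_{\bar k},F_{\bar k})$. Since $k$ has $p$-cohomological dimension at most $1$, the map $\Hom^n(E,F)\to\uHom^n(E,F)(k)$ is surjective with kernel $H^1(k,\uHom^{n-1}(E,F))$. In particular, $\hom^n(E,F)>0$ implies $\Hom^n(E,F)\ne0$.
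\item[(H2)] If $\hom^n(E,F)=0$ and $f\in\Hom^n_A(E,F)$ has $f^{\pm\infty}=0$, then $f=0$. Indeed, $Wf$ defines a connected subgroup of a quotient of $\uHom^n(E,F)$.
\end{enumerate}

Parts (i) and (ii) below are numerical forms of results of Illusie--Raynaud \cite{IR}, Milne \cite{Mil} and Ekedahl \cite{Eke84}. Part (iii) extends the computation in \cite[Proposition~4.28]{Zha}.

\begin{proposition}\label{prop:cy}
For $E,F\in\D$:
\begin{enumerate}
\item[(i)] $\dim\uH^{n+1}(E\{j\})=\rk^j\widetilde H^n(E)$;
\item[(ii)] $\hom^n(E,F)=\hom^{2-n}(F,E)$;
\item[(iii)] $\sum_n(-1)^n\hom^n(E,F)=([E],[F])$.
\end{enumerate}
\end{proposition}

\begin{proof}
We claim that for $G\in\Dt$, the groups $\uH^n(G)$ and $\uH^n(G^\vee)$ are finite for $n\ne1$ and have dimension $\rk^0G$ for $n=1$. The claim passes to extensions, so we check it on the objects in (Z1).

Suppose that $G$ has level $[a,b]$ with $0\notin(a,b)$. Then one of $t^{-\infty}$ and $\tau u^\infty$ is bijective on each $H^n(G^0)$, so their difference is an isogeny and every $\uH^n(G)$ is finite. The same applies to $G^\vee$. This settles $\Df$ and the $U(j,d)$ with $j\neq0$, and reduces $U(0,d)$ to $U(0,0)=k_0[-1]$. That object is self-dual by the Koszul resolution, and its only cohomology is $\uH^1=\mathbb G_a$.

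The claim gives $\dim\uH^{n+1}(G)=\rk^0\widetilde H^n(G)=\dim\uH^{1-n}(G^\vee)$ for all $G\in\D$, hence (i) and (ii). For (iii), any two bounded complexes of finitely generated gauges with torsion cohomology satisfy
\begin{equation}\label{eq:euler}
 \chi\bigl(\mathrm{RHom}_A(E,F)\bigr)=\sum_j\bigl(\chi(E^{j+1})-\chi(E^j)\bigr)\bigl(\chi(F^{j+1})-\chi(F^j)\bigr).
\end{equation}
By d\'evissage it is enough to take for $E$ a twist of $A/t$ or $A/u$, and then the two-term free resolution gives the formula. Now use \eqref{eq:les}, whose $\Hom_W$ terms have Euler characteristic zero.
\end{proof}

Call $E$ a \emph{brick} if $\End(E)$ is a division ring and $\Hom^n(E,E)=0$ for $n<0$. Every stable object of a stability condition is a brick. Call $E$ \emph{Ext-finite} if $\hom^n(E,E)=0$ for all $n$, that is, if $\Hom^*(E_{\bar k},E_{\bar k})$ is finite.

\begin{proposition}\label{prop:brick}
Let $E$ be a brick and put $\mathcal R=\uEnd(E)$.
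\begin{enumerate}
\item[(i)] If $\mathcal R$ is finite, then $E$ is Ext-finite. Otherwise $\mathcal R$ is connected, and every perfect unipotent group with an $\mathcal R$-module structure is connected and free on $k$-rational generators. This applies to $\uHom^n(E,F)$ and $\uHom^n(F,E)$ for every $F$.
\item[(ii)] The class $[E]$ is a root or imaginary. If it is a root, then $\dim\mathcal R=1$, $\hom^1(E,E)=0$, and $\End(E_{\bar k})$ is an infinite division ring.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $e=\dim\mathcal R$. Proposition~\ref{prop:cy} gives $0\le([E],[E])=2e-\hom^1(E,E)$, which settles the case $e=0$.

Let $e>0$. By (H1), $\mathcal R(k)$ is a division ring. The $k$-points of the identity component form a nonzero ideal, which therefore contains $1$. So $\mathcal R$ is connected. Then every $\mathcal R$-module $\mathcal M$ is connected, because $x$ lies in the connected subgroup $\mathcal Rx$. If $\mathcal M\neq0$, choose a nonzero $k$-point $x$. The kernel of $\mathcal R\to\mathcal Rx$ is an $\mathcal R$-module without nonzero $k$-points, so it vanishes. Induction on $\dim\mathcal M$ shows that $\mathcal M$ is free.

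Applied to the modules $H^n(E^j)$, this shows that $[E]=ew$ with $w\in\Lambda$. Hence $e^2(w,w)=2e-\hom^1(E,E)$. If $w$ is not imaginary, this forces $e=1$, $(w,w)=2$ and $\hom^1(E,E)=0$. Finally, if $e=1$, then over $\bar k$ every nonzero principal one-sided ideal is a nonzero connected subgroup of $\mathcal R$, hence all of $\mathcal R$.
\end{proof}

\subsection{Twists at the Hodge point}

Let $\iota_j\colon\Perf(k)\to\D$ place a complex in level $j$. Maps to and from its image are computed in gauges. Its right adjoint is $K_j=\mathrm{RHom}_A(k_j,-)$, given as a complex of $W$-modules by
\[
 K_j(E)=\mathrm{Tot}\bigl(E^j\xrightarrow{(t,u)}E^{j-1}\oplus E^{j+1}\xrightarrow{(u,-t)}E^j\bigr).
\]
By self-duality of the Koszul complex, its left adjoint $(k\otimes^{\mathbf L}_AE)^j$ is $K_j(E)[2]$. So $K_j(E)=0$ exactly when the minimal graded free model of $E$ has no generator in degree $j$. In particular, if all $K_j(E)$ vanish, then $E=0$. The complex $K_j(k_l)$ is $k\oplus k[-2]$ for $l=j$, is $k[-1]$ for $l=j\pm1$, and is zero otherwise.

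Define $T_j:=\cofib(\iota_jK_j\to\mathrm{id})$, the analogue of a Seidel--Thomas twist \cite{ST}. It acts on $\Lambda$ by exchanging $e_{j-1}$ and $e_j$.

\begin{lemma}\label{lem:twist}
The functor $T_j$ is an autoequivalence. It and its inverse change only level $j$, where
\[
 (T_jE)^j=\fib(E^{j-1}\oplus E^{j+1}\to E^j),\qquad (T_j^{-1}E)^j=\cofib(E^j\to E^{j-1}\oplus E^{j+1}).
\]
\end{lemma}

\begin{proof}
We use Ploog's spanning class argument \cite[\S8.1]{Huy}. The functor $T=T_j$ has both adjoints, the left one being $T'=\fib(\mathrm{id}\to\iota_jK_j[2])$. We have $Tk_j\cong k_j[-1]$ and $T'k_j\cong k_j[1]$, and $T$ is the identity on $\ker K_j$.

The map $\Hom^*(X,E)\to\Hom^*(TX,TE)$ is bijective for $X\in\ker K_j$, since $\Hom^*(X,k_j)=0$. It is bijective for $X=k_j$, since the counit $T'Tk_j\to k_j$ is nonzero and hence invertible. Only the zero object is right orthogonal to both $k_j$ and $\ker K_j$. So $T$ is fully faithful and its right adjoint has zero kernel. Thus $T$ is an equivalence with inverse $T'$. The formulas follow from the description of $K_j$.
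\end{proof}

The functors $T_j$ and $N_j$ commute with finite extensions of $k$. They therefore preserve the ring $\Hom^*(E_{\bar k},E_{\bar k})$, which is the colimit of the corresponding rings over these extensions.

\subsection{Stability conditions}

Stability conditions are meant in the sense of \cite[Definition~5.1]{Bri07}, with $Z$ defined on all of $K_0(\D)$. The \emph{mass} of an object is the sum of $|Z|$ over its HN factors. The \emph{distance} between two stability conditions is the supremum, over nonzero objects, of the differences of their largest HN phases and of their smallest HN phases. If $E\not\cong F$ are stable of the same phase, Proposition~\ref{prop:cy} gives
\begin{equation}\label{eq:same}
 \hom^n(E,F)=0\quad(n\ne1),\qquad ([E],[F])=-\hom^1(E,F)\le0 .
\end{equation}

We recall Bridgeland's deformation theorem \cite[Theorem~7.1 and Lemma~6.4]{Bri07}. Let $0<\varepsilon<\varepsilon_0<1/8$, and suppose that $\cP(I)$ has finite length for all open intervals $I$ of length $8\varepsilon_0$. Suppose also that $|Z'(E)-Z(E)|<\sin(\pi\varepsilon)|Z(E)|$ for all semistable $E$. Then there is a locally finite stability condition with central charge $Z'$ at distance less than $\varepsilon$ from $\sigma$. Moreover, two stability conditions with the same central charge and distance less than $1$ are equal.

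\begin{lemma}\label{lem:deform}
Let $s=\sys(\sigma)>0$ and $0<\varepsilon\le1/20$. Suppose that $Z'(\delta)=Z(\delta)$ and that $|Z'(v)-Z(v)|<s\sin(\pi\varepsilon)$ for every root $v$. Then there is a unique $\sigma'$ with central charge $Z'$ at distance less than $\varepsilon$ from $\sigma$, and $\sys(\sigma')\ge s/2$.
\end{lemma}

\begin{proof}
Let $I$ have length less than $1$. The projection of $Z$ to the bisector of the corresponding sector has a positive lower bound on the nonzero objects of $\cP(I)$. So $\cP(I)$ has finite length. Bridgeland's inequality holds for stable objects by Proposition~\ref{prop:brick}, hence for semistable ones, and $\sigma'$ exists.

Let $E$ be $\sigma'$-semistable. The $Z'$-charges of its $\sigma$-stable factors have modulus at least $(1-\sin\pi\varepsilon)s$ and make an angle less than $2\pi\varepsilon$ with $Z'(E)$. Hence $|Z'(E)|\ge s/2$.
\end{proof}

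\section{Stable objects and segments}

\subsection{The stability conditions $\sigma_z$}

\begin{proposition}\label{prop:hn}
If $z$ is increasing, then $Z_z$ and $\Dt$ define a stability condition $\sigma_z$. Each $\cP_z(\phi)$ has finite length, and $\cP_z(1)=\Df$.
\end{proposition}

\begin{proof}
The function $\operatorname{Im}Z_z=\sum_j(y_j-y_{j-1})\rk^j$ is positive on $\Dt\setminus\Df$, and $Z_z=-\deg$ on $\Df$. So $Z_z$ is a stability function. Along a descending chain of subobjects the ranks stabilize. From then on the successive quotients lie in $\Df$, and the phase cannot increase. As $\Dt$ is noetherian, \cite[Propositions~2.4 and~5.3]{Bri07} apply. Lengths in $\cP_z(\phi)$ are bounded by $\sum_j\rk^j$ for $0<\phi<1$, and by the degree for $\phi=1$.
\end{proof}

Let $z$ and $z'$ be increasing, and suppose that the $z$-phase and the $z'$-phase of each root $e_b-e_a+d\delta$ with $a<b$ differ by at most $\varepsilon$. Then $\sigma_z$ and $\sigma_{z'}$ have distance at most $\varepsilon$. Indeed, let $E\in\Dt$ be $z$-semistable of phase $\phi$. A $z'$-stable subobject of $E$ has root or imaginary class and $z$-phase at most $\phi$, so it has $z'$-phase at most $\phi+\varepsilon$. The dual bound holds for quotients.

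Now let $z$ be separated with nondecreasing heights. For $t>0$ the sequence
\[
 z^t_j:=z_j+\ii t\arctan j
\]
is increasing. For small $t$, the systole of $\sigma_{z^t}$ has a positive lower bound independent of $t$, by Proposition~\ref{prop:brick}. We define $\sigma_z$ as the deformation of $\sigma_{z^t}$ with central charge $Z_z$ given by Lemma~\ref{lem:deform}. By the preceding paragraph and uniqueness, it is independent of small $t$, and $\sigma_{z^t}\to\sigma_z$ as $t\to0$. It has positive systole, and it agrees with Proposition~\ref{prop:hn} when $z$ is increasing.

\subsection{Classification of stable objects}

For $a<b$, let $X(a,b)$ be the diagonal domino such that the gauge $X(a,b)[1]$ has $k$ in the levels $a+1,\dots,b$, with $t=1$ between them and $u=0$.

\begin{definition}
Let $\gamma$ be a segment from $z_a$ to $z_b-d$. For $a<j<b$, let $\xi_j$ be the real part of the point of $\gamma$ at height $y_j$; if $\gamma$ is horizontal, take any interior point. Put $s_j=\lfloor x_j-\xi_j\rfloor$, $s_a=0$ and $s_b=d$. The \emph{domino of $\gamma$} is
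\[
 U_\gamma:=X(a,b)(\varphi),\qquad \varphi(j)=s_j-s_{j-1}\quad(a<j\le b).
\]
Its class is $e_b-e_a+d\delta$.
\end{definition}

For $z_j=\ii j$, $a=0$ and $b=q$ we get $s_j=\lfloor jd/q\rfloor$. So $U_\gamma$ is then the Christoffel domino $U_{d/q}$ of \cite[Definition~4.18]{Zha}.

\begin{theorem}\label{thm:stable}
Let $z$ be admissible. Up to shift, the $\sigma_z$-stable objects are exactly the following:
\begin{enumerate}
\item[(i)] the dominoes $U_\gamma$ of the segments $\gamma$;
\item[(ii)] the simple objects of $\Df$ that receive no nonzero map from a shift of a $U_\gamma$ of phase $1$.
\end{enumerate}
If $z$ is increasing, every simple object of $\Df$ occurs in \textup{(ii)}.
\end{theorem}

\begin{proof}
Suppose first that $z$ is increasing. Translating $z$ does not change $Z_z$, and a shear $z_j\mapsto z_j+cy_j$ does not change the order of phases. By (Z4), the modification by $j\mapsto s_j-s_{j-1}$ carries $\sigma_{(z_j-s_j)}$ to $\sigma_z$ for any integers $s_j$. To prove that $U_\gamma$ is stable, we may thus assume that $x_a=x_b=0$, that $0<x_j<1$ for $a<j<b$, and that $U_\gamma=X:=X(a,b)$.

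Let $Y\subseteq X$ be a stable subobject of maximal phase, so that $\operatorname{Re}Z_z(Y)\le0$. By Proposition~\ref{prop:brick} and a comparison of ranks, $[Y]=e_{b'}-e_{a'}+n\delta$ with $a\le a'<b'\le b$. By (Z3), $H^0(Y^{-\infty})=0$, so $n\le0$. Since $x_{b'}-x_{a'}-n\le0$, we get $n=0$. Then $Y^{-\infty}=0$, and $Y[1]$ is a subgauge of $X[1]$ by (Z3). This forces $a'=a$. Hence $x_{b'}\le0$, so $b'=b$ and $Y=X$.

Now let $z$ be separated with nondecreasing heights. For small $t$, moving the ends of $\gamma$ gives a segment for $z^t$ with the same integers $s_j$. So $U_\gamma$ is $\sigma_{z^t}$-stable, hence $\sigma_z$-semistable. The segment $\gamma$ is either not horizontal or shorter than $1$. So no nonempty family of Jordan--H\"older factors of $U_\gamma$ has imaginary total class. Their classes are therefore roots. Viewed as arrows between indices they contain no cycle, so they form a path from $a$ to $b$. An intermediate vertex would give a marked point inside $\gamma$. Thus $U_\gamma$ is stable.

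Conversely, for any admissible $z$, let $Y$ be stable of root class $e_b-e_a+d\delta$. Cut the straight path from $z_a$ to $z_b-d$ at its marked points. This writes $[Y]=\sum_r[Y_r]$, where each $Y_r$ is a shift of some $U_\gamma$ and has the phase of $Y$. Since $([Y],[Y])=2$, some $([Y],[Y_r])$ is positive, and $Y\cong Y_r$ by \eqref{eq:same}.

It remains to treat imaginary classes. For increasing $z$ we use $\cP_z(1)=\Df$. Otherwise, passing to the limit gives $\Df\subseteq\cP_z(1)$. Let $B$ be stable of phase $1$ and imaginary class. Its $\sigma_{z^t}$-phases tend to $1$ as $t\to0$. For small $t$, its HN filtration refines the filtration with factors
\[
 \widetilde H^{-1}(B)[1],\qquad \widetilde H^0(B)_{\mathrm{ft}},\qquad \widetilde H^0(B)/\widetilde H^0(B)_{\mathrm{ft}},
\]
whose outer terms are shifts of diagonal dominoes. These three objects do not depend on $t$, so they lie in $\cP_z(1)$ and only one is nonzero. A nonzero diagonal domino does not have imaginary class. So $B$ lies in $\Df$, and it is simple there. Finally, a simple object of $\Df$ has a stable subobject in $\cP_z(1)$. By what we have shown, that subobject is either the whole object or a shift of some $U_\gamma$. This gives (ii).
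\end{proof}

\subsection{The semistable categories}

The last step of the next proof is the contraction argument of \cite[Theorem~4.31]{Zha}.

\begin{theorem}\label{thm:slices}
For admissible $z$ and $0<\phi<1$, there is an exact equivalence $\cP_z(\phi)\simeq\bigoplus_\ell\mathcal N(I_\ell)$, in the notation of Theorem~\textup A.
\end{theorem}

\begin{proof}
Each $z_j$ lies on exactly one line $\ell$, so dominoes of segments on different lines have orthogonal classes. By \eqref{eq:same} and Proposition~\ref{prop:brick}, there are no maps or extensions between them. So $\cP_z(\phi)$ is the direct sum, over the lines $\ell$, of the extension closures of the $U_\gamma$ with $\gamma$ on $\ell$.

Fix $\ell$, and let $\cdots<a_0<a_1<\cdots$ be the indices of the marked points on it. Lift $\ell$ to $\CC$, and let $\xi_j$ be the real part of its point at height $y_j$. Put $s_j=\lfloor x_j-\xi_j\rfloor$ and $\varphi(j)=s_j-s_{j-1}$ for all $j$. The autoequivalence $E\mapsto E(-\varphi)[1]$ carries the dominoes on $\ell$ to the gauges $X(a_{r-1},a_r)[1]$.

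Consider the finite-length gauges supported on the union of the intervals $(a_{r-1},a_r]$, with $t$ invertible between levels of the same interval. They form an extension-closed category. Identifying the levels of each interval by $t$ is an equivalence from this category to $\mathcal N(I_\ell)$, because $u=pt^{-1}$ inside an interval. It sends the $X(a_{r-1},a_r)[1]$ to the simple objects, so this category is their extension closure.
\end{proof}

\section{Untwisting Ext-finite objects}\label{sec:untwist}

An \emph{\'etale line of weight $j$} is an $F$-gauge whose underlying gauge is $\bar A:=A/p$ generated in degree $j$. Equivalently, it is $Q\{-j\}$, where $Q$ has length one and bijective $F$. For $E\in\D$ put
\[
 r_j(E):=\sum_n\rk^j\widetilde H^n(E)=\sum_n\dim\uH^n(E\{j\}).
\]
This section proves the following.

\begin{proposition}\label{prop:untwist}
Let $E$ be Ext-finite of class $\delta$, with $p\cdot\mathrm{id}_E=0$ and $E_{\bar k}$ indecomposable. Let $J\subseteq\ZZ$ be a set with $r_j(E)=0$ for $j\in J$. Then some word in the $T_l^{\pm1}$ and $N_l^{\pm1}$ with $l\notin J$ carries $E$ to an even shift of an \'etale line.
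\end{proposition}

\subsection{Rigid gauges}

Call a finitely generated graded $\bar A$-module \emph{rigid} if all its self-extensions over $\bar A$ split.

\begin{lemma}\label{lem:rigid}
Let $M$ be rigid.
\begin{enumerate}
\item[(i)] We have $\rank u_j+\rank t_j=\min(\dim M^j,\dim M^{j+1})$.
\item[(ii)] Let $V,V'\subseteq M^j$ be subspaces. Suppose that $V$ is preserved by all endomorphisms of the diagram $M^{\le j}$, and $V'$ by all endomorphisms of $M^{\ge j}$. Then $V\cap V'=0$ or $V+V'=M^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We build self-extensions by changing arrows of $M[\epsilon]$, where $\epsilon^2=0$.

If (i) fails, there are $y\in\ker t_j\setminus\im u_j$ and $x\in\ker u_j\setminus\im t_j$. Choose a functional $\lambda$ on $M^j$ that kills $\im t_j$ and has $\lambda(x)=1$. Replace $u_j$ by $u_j+\epsilon y\lambda$. A splitting of this extension gives $y\lambda=su_j-u_js'$ for some $s,s'$. Evaluating at $x$ shows $y\in\im u_j$, a contradiction.

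For (ii), let $g\in\End(M^j)$. Replace $u_j$ by $u_j(1+\epsilon g)$ and $t_j$ by $(1-\epsilon g)t_j$. A splitting writes $g=g'+g''$, where $g'$ extends to an endomorphism of $M^{\le j}$ and $g''$ to one of $M^{\ge j}$. So $g(V\cap V')\subseteq V+V'$ for every $g$.
\end{proof}

\subsection{Lowering the dimensions of the levels}

In this subsection $E$ is Ext-finite with $p\cdot\mathrm{id}_E=0$. Put $M=\bigoplus_nH^n(E)$, and write $h_j=h_j(E)=\dim_kM^j$ and $h_\infty=\dim_kM^{\pm\infty}$.

By \eqref{eq:les}, the groups $\uHom^s$ between $F$-gauges vanish unless $0\le s\le2$. So in the spectral sequence
\[
 \bigoplus_n\uHom^s(H^nE,H^{n+q}E)\Longrightarrow\uHom^{s+q}(E,E)
\]
the column $s=1$ survives, and $\hom^1(M,M)=0$. A self-extension of $M$ over $\bar A$ splits at $\pm\infty$, so (H2) shows that $M$ is rigid.

\begin{lemma}\label{lem:peak}
Suppose that $h_j\ge h_{j\pm1}$, and that $h_j(T_jE)$ and $h_j(T_j^{-1}E)$ are both at least $h_j$. Then either $K_j(E)=0$, or $h_{j-1}=h_j=h_{j+1}$ and one of $T_j^{\pm1}$ leaves $h_j$ unchanged.
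\end{lemma}

\begin{proof}
Let $c_0,c_1,c_2$ be the dimensions of the cohomology groups of $M^j\to M^{j-1}\oplus M^{j+1}\to M^j$. Put $c=c_0-c_1+c_2=2h_j-h_{j-1}-h_{j+1}\ge0$. Lemma~\ref{lem:twist} gives
\[
 h_j(T_jE)=h_j-c+2c_2,\qquad h_j(T_j^{-1}E)=h_j-c+2c_0 .
\]
So $c_0,c_2\ge c/2$. If $c_0$ or $c_2$ vanishes, the second alternative holds.

Suppose that both are positive. Apply Lemma~\ref{lem:rigid}(ii) to $(\ker t_{j-1},\ker u_j)$ and to $(\im u_{j-1},\im t_j)$. This gives
\[
 c_0=h_j-\rank t_{j-1}-\rank u_j,\qquad c_2=h_j-\rank u_{j-1}-\rank t_j .
\]
By Lemma~\ref{lem:rigid}(i), $c_0+c_2=c$. Hence $c_1=0$ and $c_0=c_2$.

In the spectral sequence of the total complex $K_j(E)$, the remaining differential is thus a map between spaces of equal dimension. If $K_j(E)\ne0$, it has nonzero kernel and cokernel. This means that the counit $\iota_jK_j(E)\to E$ and the unit $E\to\iota_jK_j(E)[2]$ are both nonzero on cohomology. We obtain maps $E\to k_j[m]\to E[n]$, each nonzero on cohomology. Since $k_j$ is simple, so is their composite. But the composite vanishes at $\pm\infty$, contrary to (H2).
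\end{proof}

\begin{lemma}\label{lem:plateau}
Let $a\le b$. If $K_j(E)=0$ for $a\le j\le b$, then $h_{a-1}=h_a$ or $h_{b+1}=h_a$.
\end{lemma}

\begin{proof}
Write the minimal graded free model of $E$ as $F=F_-\oplus F_+$, where $F_-$ is generated in degrees $<a$ and $F_+$ in degrees $>b$. Put $r=b-a+2$. For degree reasons, the differential has the form
\[
 d=\begin{pmatrix}d_-&u^r\alpha\\ t^r\beta&d_+\end{pmatrix},
\]
where $\alpha$ and $\beta$ shift levels by $-r$ and $r$. From $d^2=0$ we get $d_-\alpha+\alpha d_+=0$ and $\beta d_-+d_+\beta=0$. So $\theta=\operatorname{diag}(\alpha\beta,\beta\alpha)$ is a chain map $F\to F[2]$. Regarding $\alpha$ and $\beta$ as endomorphisms of $F$, we have
\[
 d\alpha+\alpha d=t^r\theta,\qquad d\beta+\beta d=u^r\theta .
\]
Thus $\theta$ vanishes at $\pm\infty$, and it is null-homotopic by (H2).

Put $\bar F=F/p$ and $H=H^*(\bar F)$. Since $p\cdot\mathrm{id}_E=0$, we have $H\cong M\oplus M$, which is rigid. In level $a$ the off-diagonal entries of $d$ vanish modulo $p$. So $\bar F^a=\bar F^a_-\oplus\bar F^a_+$ as complexes, and accordingly $H^a=H_-\oplus H_+$. There are exact sequences of complexes
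\[
 0\to\bar F_+^a\xrightarrow{\,t\,}\bar F^{a-1}\xrightarrow{\,u\,}\bar F^a_-\to0,\qquad
 0\to\bar F_-^a\xrightarrow{u^{r-1}}\bar F^{b+1}\xrightarrow{t^{r-1}}\bar F^a_+\to0 .
\]
Their connecting maps $\partial_1\colon H_-\to H_+$ and $\partial_2\colon H_+\to H_-$ are given by $\partial_1(ux)=t^{r-1}\beta x$ and $\partial_2(t^{r-1}y)=u\alpha y$, for $x\in\bar F_-^{a-1}$ and $y\in\bar F_+^{b+1}$. So $\partial_1\partial_2$ is induced by $\theta$ and vanishes.

Apply Lemma~\ref{lem:rigid}(ii) to
\[
 V=uH^{a-1}=\ker\partial_1,\qquad V'=\ker(u^{r-1}\colon H^a\to H^{b+1})=\im\partial_2\oplus H_+ .
\]
We have $V\cap V'=\im\partial_2$ and $V+V'=\ker\partial_1\oplus H_+$. So $\partial_2=0$ or $\partial_1=0$. These give $h_{b+1}=h_a$ and $h_{a-1}=h_a$ respectively.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:untwist}]
The allowed functors preserve all the hypotheses. For the condition $r_j=0$, this is because $N_l$ preserves diagonal ranks and $T_l$ does not change the levels $j$ and $\pm\infty$. In the orbit of $E$, first minimize $h_\infty$. For a minimizer, (Z4) gives $h_l\ge h_\infty$ for $l\notin J$. For $j\in J$ the groups $\uH^n(E\{j\})$ are finite, so $H^n(E^j)$ and $H^n(E^{-\infty})$ are isogenous and $h_j=h_\infty$. Among these minimizers, replace $E$ by one that minimizes $\sum_j(h_j-h_\infty)$.

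Suppose that $h$ is not constant. Let $[a,b]$ be a maximal interval on which $h$ takes its largest value. It is disjoint from $J$. So Lemma~\ref{lem:peak} applies at each $j\in[a,b]$ to each object $E'$ of the orbit with the same function $h$. We claim that $K_j(E')=0$ for all such pairs $(E',j)$. If not, take a counterexample with $j$ least. Lemma~\ref{lem:peak} shows that $j>a$, and that one of $E''=T_j^{\pm1}E'$ has the same function $h$. Since $K_{j-1}(E')=0$, the complex $K_{j-1}(E'')$ is a shift of $K_{j-1}(\iota_jK_jE')$, which is nonzero. This contradicts the choice of $j$ and proves the claim. But the claim contradicts Lemma~\ref{lem:plateau}. So $h$ is constant.

Now $[M]$ is imaginary and $\hom^1(M,M)=0$, so $\hom^2(M,M)=0$. By \eqref{eq:les}, $\uHom^2(M,M)$ is connected, so it vanishes. Therefore $E_{\bar k}$ is the sum of its shifted cohomology objects. As it is indecomposable of class $\delta$, the object $E$ is an even shift of $M$, and $h=1$.

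By Lemma~\ref{lem:rigid}(i), exactly one of $u_j,t_j$ is nonzero for each $j$. Accordingly call $(j,j+1)$ a $u$-edge or a $t$-edge. The edges far to the left are $t$-edges, and those far to the right are $u$-edges. Suppose that a $u$-edge $(j-1,j)$ is followed by a $t$-edge. Then $k_j\subseteq M$, so $r_j(M)>0$ and $j\notin J$. By Lemma~\ref{lem:twist}, $T_jM$ is an $F$-gauge with $h=1$. The map $M\to T_jM$ kills $k_j$ and is bijective in the other levels. So the arrows into level $j$ of $T_jM$ vanish, and the two edges have exchanged types. After finitely many exchanges all $t$-edges precede all $u$-edges, and we have an \'etale line.
\end{proof}

\section{Classification of stability conditions}

Throughout this section $\sigma=(Z,\cP)$ has positive systole. Choose $z_j=x_j+\ii y_j$ with $Z(e_b-e_a)=z_b-z_a$. Put $\cP^+=\cP((0,1))$. Call a root \emph{effective} if it is the class of an object of $\cP^+$, and call $\operatorname{Im}Z(v)$ the height of $v$.

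\subsection{The central charge}

We first show that every root of positive height is effective. The next lemma is standard; compare \cite[Lemma~3.5]{Ouc}.

\begin{lemma}\label{lem:short}
Let $S,S'$ be stable of phases $\phi<\phi'\le\phi+1$, and let $S\to X\to S'$ be a nonsplit triangle. Then the mass of $X$ is less than $|Z(S)|+|Z(S')|$.
\end{lemma}

\begin{proof}
If $\phi'=\phi+1$, then $X=0$. Otherwise the HN phases of $X$ lie in $[\phi,\phi']$. By the triangle inequality, the assertion can fail only if all of them equal $\phi$ or $\phi'$. In that case the first HN factor $Y$ has $Z(Y)=Z(S')$. The composite $Y\to S'$ is nonzero since $\Hom(Y,S)=0$. It is then an isomorphism, and the triangle splits.
\end{proof}

Call $\sigma$ \emph{discrete} if $|Z|$ takes only finitely many values below any given bound on the roots.

\begin{lemma}\label{lem:least}
If $\sigma$ is discrete, then $Z(\delta)\ne0$, and for each root $v$ some $v+d\delta$ is the class of a semistable object. If moreover $Z(\delta)=-1$, every effective root is the class of a semistable object.
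\end{lemma}

\begin{proof}
Given $v\in\Lambda$, choose a finite family of stable objects with total class $v$ and least total mass. This is possible by discreteness. Suppose that two members $S,S'$ have different phases modulo $2$. After an even shift and an exchange, their phases satisfy $\phi<\phi'\le\phi+1$. By duality, $\hom^n(S',S)$ vanishes for odd $n\ne1$, unless $S'\cong S[1]$. So $([S],[S'])<0$ would give $\Hom^1(S',S)\ne0$. The stable factors of the resulting extension would then contradict minimality, by Lemma~\ref{lem:short}.

Let $w_1,\dots,w_m$ be the total classes of the members with a given phase modulo $2$. Each $w_r$ is the class of a nonzero semistable object, and we have shown that $\sum_r(w_r,w_r)\le(v,v)$. For $v=\delta$, all $w_r$ are imaginary, so $Z(\delta)\ne0$. For a root $v$, exactly one $w_r$ is not imaginary, and it has the form $v+d\delta$. If $v$ is effective, run the same argument with families in $\cP^+$. No $w_r$ is then imaginary, so $m=1$.
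\end{proof}

\begin{lemma}\label{lem:generate}
Let $Z(\delta)=-1$. Assume that the $y_j$ are pairwise distinct, or that $\sigma$ is discrete and the $y_j$ are not all equal. Then every stable object $B$ of phase $1$ lies in a triangle $L\to L'\to B$ with $L,L'\in\cP^+$. In particular, $\cP^+$ generates $\D$ as a triangulated category.
\end{lemma}

\begin{proof}
We first find $L\in\cP^+$ with $\hom^*(L,B)\ne0$. Suppose that $[B]=e_b-e_a+d\delta$ is a root. Then $y_a=y_b$, so we are in the second case. Choose $c$ with $y_c\ne y_a$. Lemma~\ref{lem:least} gives $L\in\cP^+$ of class $\pm(e_c-e_a)$ modulo $\delta$, and $([L],[B])\neq0$.

Suppose next that $[B]$ is imaginary and that there is no such $L$. By \eqref{eq:same}, $\hom^*(S,B)=0$ for every stable $S$ that is not a shift of $B$. If $B$ is Ext-finite, then $\hom^*(-,B)$ vanishes identically, so all $K_j(B)$ vanish. If not, Proposition~\ref{prop:brick}(i) gives $\Hom^*(S,B)=\Hom^*(B,S)=0$. Then $\D$ is the direct sum of the subcategory generated by $B$ and the one generated by these $S$. Each $k_j$ is indecomposable of root class, so it lies in the second summand, and again all $K_j(B)$ vanish. In both cases $B=0$, which is absurd.

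By duality and a comparison of phases, $\Hom(L,B)\ne0$ or $\Hom(B[-1],L)\ne0$. The object $B$ is simple in the heart $\cP((0,1])$, so a nonzero map $L\to B$ is surjective with kernel in $\cP^+$. Likewise, a nonzero map $B[-1]\to L$ is injective in the heart $\cP([0,1))$ with cokernel in $\cP^+$.
\end{proof}

\begin{lemma}\label{lem:three}
Let $Z(\delta)=-1$, and let all $z_j$ lie in $\Gamma=N^{-1}\ZZ[\ii]$ for a positive integer $N$. Let $v_1$, $v_2$ and $v=v_1+v_2$ be roots of positive height. If two of them are effective, so is the third.
\end{lemma}

\begin{proof}
A sum of effective classes is effective. Modulo $\delta$, we may write $v_1=e_b-e_a$ and $v_2=e_c-e_b$ with $y_a<y_b<y_c$. Suppose that $v$ and $v_2$ are effective. We move $z_c$; the remaining case is symmetric, with $z_a$ moved instead.

Put $w=z_c-Z(v_2)\in z_b+\ZZ$ and fix $0<\rho<1/(2N)$. First move $z_c$ to $w+\ii\rho$, along a path that stays above height $y_b$ and avoids $\Gamma$ after its initial point. Then move it along a half circle centred at $w$ to $w-\ii\rho$. Lemma~\ref{lem:deform} lifts an initial piece of this path to stability conditions. After the initial point, Proposition~\ref{prop:brick} shows that any lift has systole at least the distance from $z_c$ to $\Gamma$. So the whole path lifts, and all the lifts are discrete.

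If a root has positive height along a closed piece of the path, its effectivity is constant on that piece. Indeed, wherever it is effective, Lemma~\ref{lem:least} represents it by a semistable object whose phase is bounded away from $0$ and $1$. This object stays in $\cP^+$ on a neighbourhood of uniform size. The remark applies to $v$ and $v_1$ on the whole path, and to $v_2$ on the first part.

So at the start of the half circle there is a semistable object of class $v_2$. Along the half circle, $|Z(v_2)|=\rho$ and the systole is at least $\rho$. After a small step, the stable factors of this object have nearly equal phases and masses at least $\rho$, so there is only one. Thus the object stays stable, and $-v_2$ is effective at the end of the path. So $v_1=v-v_2$ is effective there, and hence at the beginning.
\end{proof}

\begin{proposition}\label{prop:charge}
We have $Z(\delta)\ne0$. If we rescale so that $Z(\delta)=-1$, then $z$ is separated and every root of positive height is effective.
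\end{proposition}

\begin{proof}
Rescale so that $Z(\delta)\in\{0,-1\}$, and fix a root $v$ with indices $o,o'$. For large $N$, move each $z_j$ by at most $10/N$ to a point of $N^{-1}\ZZ[\ii]$. Arrange that the new heights of $o$ and $o'$ are distinct odd multiples of $1/N$, and that all other heights are even multiples. Lemma~\ref{lem:deform} gives discrete stability conditions $\sigma_N\to\sigma$ with $\sys(\sigma_N)\ge\sys(\sigma)/2$. By Lemma~\ref{lem:least}, $Z(\delta)=-1$.

We work with $\sigma_N$. For indices $a,b$ of different heights, let $I_{ab}$ be the set of $d$ such that $e_b-e_a+d\delta$ is the class of a semistable object. It is nonempty by Lemma~\ref{lem:least}. Let $a,b,c$ have distinct heights. By Lemmas~\ref{lem:least} and~\ref{lem:three}, any two of the conditions
\[
 d\in I_{ab},\qquad d'\in I_{bc},\qquad d+d'\in I_{ac}
\]
imply the third. So these three sets are cosets of one subgroup. Using the triples $(o,o',a)$ and $(o,a,b)$, we find $m\ge0$ and integers $c_a$ with $I_{ab}=c_b-c_a+m\ZZ$ for all $a,b$ of different heights. The corresponding roots generate a subgroup that meets $\ZZ\delta$ inside $m\ZZ\delta$. By Lemma~\ref{lem:generate} they generate $\Lambda$, so $m=1$.

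Thus $v$ is the class of a $\sigma_N$-semistable object for all large $N$. Letting $N\to\infty$ gives $|Z(v)|\ge\sys(\sigma)/2$, so $z$ is separated. If $v$ has positive height, then for large $N$ an even shift of this object lies in $\cP^+$.
\end{proof}

\subsection{Stable objects in a gap}

Call $\sigma$ \emph{generic} if $Z(\delta)=-1$ and the heights $y_j$ are pairwise distinct. We assume this in the present subsection. Since $z$ is separated, every bounded range of heights contains finitely many indices. A \emph{gap} is a pair $g=(a,b)$ of indices with consecutive heights $y_a<y_b$. Let $\rho_g\colon\Lambda\to\ZZ$ be the sum of the coefficients of the $e_c$ with $y_c\ge y_b$.

The $\rho_g$ are nonnegative on the heart $\cP((0,1])$. Their sum, which we call the \emph{width}, vanishes there exactly on $\cP(1)$. By Proposition~\ref{prop:charge}, there is an object $L(g,d)\in\cP^+$ of class $e_b-e_a+d\delta$. Any such object has width one, so it is stable, and it is unique by \eqref{eq:same}. Its phase increases with $d$ and tends to $0$ as $d\to-\infty$. A nonzero map from $L(g,d)$ to an object of $\cP^+$ is injective in the heart, since its kernel lies in $\cP^+$ and has width zero.

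\begin{lemma}\label{lem:filtered}
Every object of $\cP^+$ is an iterated extension of the $L(g,d)$.
\end{lemma}

\begin{proof}
Let $0\ne F\in\cP^+$. We have $[F]\equiv\sum_g\rho_g(F)[L(g,0)]$ modulo $\delta$, and $([F],[F])>0$. So there is a gap $g$ with $([L(g,d)],[F])>0$ for all $d$. For $d\ll0$ we have $\hom^2(L(g,d),F)=\hom^0(F,L(g,d))=0$, so $L(g,d)$ embeds in $F$. Let $F'\subseteq F$ be the preimage of the largest subobject of $F/L(g,d)$ in $\cP(1)$. Then $F'\cong L(g,d')$ for some $d'$, and $F/F'\in\cP^+$. Induct on the width.
\end{proof}

The next lemma is the step that depends on the semilinearity of $\tau$.

\begin{lemma}\label{lem:curve}
For each gap $g$ there is a triangle $L(g,0)\to L(g,1)\to C_g$ in which $C_g$ is stable of phase $1$ and Ext-finite, and $(C_g)_{\bar k}$ is indecomposable.
\end{lemma}

\begin{proof}
Write $L_d=L(g,d)$. An extension of $L_1$ by $L_0$ has stable factors among the $L_d$, with phases between those of $L_0$ and $L_1$. Its factors are therefore $L_0$ and $L_1$, and it splits by Lemma~\ref{lem:short}. So $\Hom^n(L_1,L_0)=0$ for $n\le1$, and Proposition~\ref{prop:cy} gives $\hom^0(L_0,L_1)=2$. By Proposition~\ref{prop:brick}, $\uHom(L_0,L_1)$ has a basis $f_1,f_2\in\Hom(L_0,L_1)$ over $\uEnd(L_0)$.

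For nonzero $f\in\Hom(L_0,L_1)$, the cone $C_f$ lies in $\cP(1)$ and has class $\delta$. It is stable, because all classes in $\cP(1)$ are nonnegative multiples of $\delta$. Now extend scalars to $\bar k$, and let $D_d=\End(L_d)$, a division ring. The groups $\Hom^{\le1}(L_1,L_0)$ and $\Hom^{-1}(L_0,C_f)$ still vanish, by Proposition~\ref{prop:brick}(i). So the long exact sequences give
\begin{equation}\label{eq:pencil}
 \Hom(C_f,C_{f'})=\{\mu\in D_1:\ \mu f\in f'D_0\}.
\end{equation}
In particular, $\End(C_f)$ is a closed subring of $D_1$. So $C_f$ is indecomposable, and $\End(C_f)$ is finite or equal to $D_1$. By Proposition~\ref{prop:brick}(i), it suffices to show that it is finite for one of $f=f_1,\ f_2,\ f_1+f_2$.

Suppose not. Comparing the three conditions in the basis $f_1,f_2$, we get a ring map $\lambda\colon D_1\to D_0$ with $\mu f_r=f_r\lambda(\mu)$ for both $r=1,2$. An irreducible quadratic polynomial over $\mathbb F_p$ defines a nonconstant self-map of the perfect affine line $\uEnd(L_1)$, so it has a root in $D_1$. Hence $\mathbb F_{p^2}$ acts on $L_1$, on $L_0$ through $\lambda$, and compatibly on $C=C_{f_1}$ and $C'=C_{f_2}$.

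The underlying complexes of gauges split as $C_+\oplus C_-$ and $C'_+\oplus C'_-$, according to the two embeddings $\mathbb F_{p^2}\to\bar k$. Both are cones of equivariant maps $L_0\to L_1$, so $\chi(C_\pm^j)=\chi(C_\pm'^{\,j})$. Call this number $c^\pm_j$. By \eqref{eq:pencil} there are no nonzero maps between $C$ and $C'$, so $\hom^*(C,C')=0$ by Proposition~\ref{prop:cy}. Take the summand of \eqref{eq:les} for $(C,C')$ on which the two actions of $\mathbb F_{p^2}$ agree. Its Euler characteristic and \eqref{eq:euler} give
\[
 0=\sum_\pm\chi\bigl(\mathrm{RHom}_A(C_\pm,C'_\pm)\bigr)=\sum_\pm\sum_j(c^\pm_{j+1}-c^\pm_j)^2 .
\]
So $c^+$ and $c^-$ are constant. The gluing $\tau$ commutes with $\mathbb F_{p^2}$ and is Frobenius-semilinear, so it exchanges the two summands. Thus $c^+=c^-$, which contradicts $c^++c^-=\deg C=1$.
\end{proof}

\begin{lemma}\label{lem:weight}
Suppose that $C_g$ is an even shift of an \'etale line of weight $j$. Then the indices above the gap $g$ are exactly those $\ge j$, and $r_j(L)=\rho_g(L)$ for all $L\in\cP^+$.
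\end{lemma}

\begin{proof}
Write $C_g=G[2s]$. Over $\bar k$ we have $G\cong\mathcal O\{-j\}/p$. Since $p$ is nilpotent on $\uH^*(L\{j\})$, Proposition~\ref{prop:cy}(i) shows that $\hom^n(G,L)=0$ exactly when $\rk^j\widetilde H^{n-1}(L)=\rk^j\widetilde H^{n-2}(L)=0$. For $L\in\cP^+$, phases and duality give $\hom^n(C_g,L)=0$ for $n\ne1,2$. So $\rk^j\widetilde H^m(L)=0$ for $m\ne-2s$, and $\rk^jL=r_j(L)\ge0$.

By Proposition~\ref{prop:charge}, $\rk^j$ is thus nonnegative on all roots of positive height. This says that $y_a<y_b$ whenever $a<j\le b$. So some gap $g'$ separates these two sets of indices, and $\rho_{g'}=\rk^j$. Since $\hom^0(L(g,1),C_g)\ne0$, we have $r_j(L(g,1))>0$. Hence $g'=g$.
\end{proof}

\begin{lemma}\label{lem:line}
A brick $L$ of root class with $r_j(L)=1$ and $r_{j\pm1}(L)=0$ is a shift of some $U(j,d)$.
\end{lemma}

\begin{proof}
We use Mukai's inequality, as in \cite[\S2]{HMS}. For a triangle $E'\to E\to E''$ with $\Hom(E',E'')=0$, it reads
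\[
 \hom^1(E',E')+\hom^1(E'',E'')\le\hom^1(E,E).
\]
To prove it here, filter $E^\vee\otimes E$ in three steps. The only differentials that meet the two groups on the left come from $\uHom^0(E',E'')$ or go to $\uHom^2(E'',E')$, and both of these are finite.

Apply the inequality to the diagonal truncations of $L$ and then to the torsion pair. As $\hom^1(L,L)=0$, the object $Q=\widetilde H^n(L)_{\mathrm{ft}}$ has $\hom^1(Q,Q)=0$. Its class is imaginary, so $\End(Q_{\bar k})$ is finite. By functoriality this ring receives a unital map from the infinite division ring $\End(L_{\bar k})$. Hence $Q=0$.

So $L$ is an iterated extension of shifts of objects $U(l,d)$, where $l=j$ occurs once and $l=j\pm1$ does not occur. By (Z4) and the values of $K_j(k_l)$, there are no morphisms of any degree between the factor with $l=j$ and the others. That factor is therefore a direct summand, hence all of $L$.
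\end{proof}

\subsection{Construction of the autoequivalence}

\begin{proposition}\label{prop:generic}
Let $\sigma$ be generic. Then there is a permutation $\pi$ of $\ZZ$ such that $z\circ\pi$ is increasing. For each such $\pi$ there is an exact autoequivalence $\Psi$ with $\sigma=\Psi\sigma_{z\circ\pi}$ that fixes $\delta$ and sends $e_b-e_a$ to $e_{\pi(b)}-e_{\pi(a)}$.
\end{proposition}

\begin{proof}
A word $\beta$ in the $T_l^{\pm1}$, the $N_l^{\pm1}$ and Breuil--Kisin twists fixes $\delta$ and permutes the $e_j$ modulo $\delta$. So $\beta\sigma$ is generic, and we identify its gaps with those of $\sigma$. Lemma~\ref{lem:weight} applies to $\beta\sigma$ and $\beta C_g$. Each $C_g$ is a brick, so it is killed by $p$.

Choose a gap $g_0$. By Proposition~\ref{prop:untwist} with $J=\varnothing$, there is a word $\beta_0$ that carries $C_{g_0}$ to an even shift of an \'etale line of weight $0$. By Lemma~\ref{lem:weight}, infinitely many indices lie on each side of $g_0$. So $\pi$ exists. Given $\pi$, put $g_j=(\pi(j-1),\pi(j))$, and make the choice of $\beta_0$ for this $g_0$.

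Suppose that $J\ni0$ is finite and that $\beta C_{g_j}$ is an even shift of an \'etale line of weight $j$ for all $j\in J$. Let $m\notin J$. For $j\in J$, Lemma~\ref{lem:weight} gives $r_j(\beta L(g_m,d))=0$, and hence $r_j(\beta C_{g_m})=0$. By Proposition~\ref{prop:untwist}, a word in the $T_l^{\pm1},N_l^{\pm1}$ with $l\notin J$ carries $\beta C_{g_m}$ to an even shift of an \'etale line. This word preserves the class of \'etale lines of weight $j\in J$: each $T_l$ fixes them, and each $N_l$ twists them by Frobenius. The new weight is $m$, by Lemma~\ref{lem:weight} and a count of the indices between $g_0$ and $g_m$.

We obtain words $\beta_m$, $m\geq0$, such that $\beta_mC_{g_j}$ is an even shift of an \'etale line of weight $j$ for $|j|\le m$. Moreover $\beta_{m+1}\beta_m^{-1}$ involves only $T_l$ and $N_l$ with $|l|>m$.

Let $\D_n\subset\D$ consist of the complexes of Raynaud modules with cohomology in internal degrees $[-n,n]$. These triangulated subcategories exhaust $\D$. For $|l|>n+1$, the restrictions of $T_l$ and $N_l$ to $\D_n$ are isomorphic to the inclusion as exact functors. For $T_l$, this holds because the objects of $\D_n$ have level $[-n,n+1]$. For $N_l$, it holds because $N_l$ does not change the truncation of a complex to internal degrees $[-n,n]$. So $\beta_{m+1}^{-1}$ and $\beta_m^{-1}$ are isomorphic on $\D_{m-1}$. Gluing along these isomorphisms gives a fully faithful exact functor $\Psi\colon\D\to\D$ that agrees with $\beta_m^{-1}$ on $\D_{m-1}$.

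For $m>|j|$, Lemmas~\ref{lem:weight} and~\ref{lem:line} show that $\beta_mL(g_j,d)$ is an even shift of $U(j,d+c)$, with $c$ independent of $d$. After composing $\Psi$ with a Nygaard modification, we therefore have
\[
 \Psi U(j,d)\cong L(g_j,d)[2s(j,d)]\qquad\text{for all }j,d.
\]
For all $d,d'$ we have $\Hom^1(U(j,d),U(j+1,d'))\ne0$. Morphisms between the $L(g,d)$ occur only in degrees $0,1,2$. So $s(j,d)=s(j+1,d')$, and after an even shift we may assume $s=0$. By Lemma~\ref{lem:filtered}, $\Psi(\Dom)=\cP^+$. By Lemma~\ref{lem:generate}, $\Psi$ is essentially surjective.

Thus $\sigma'=\Psi^{-1}\sigma$ has central charge $Z_{z\circ\pi}$ and $\cP'((0,1))=\Dom$. By Lemma~\ref{lem:generate} for $\sigma_\Delta$, each simple object $Q$ of $\Df$ is the cokernel of a map $U\to U'$ of diagonal dominoes that is injective in $\Dt$. The kernel of this map in the heart of $\sigma'$ lies in $\cP'((0,1))=\Dom$, so it is zero. Hence $Q$ lies in the heart of $\sigma'$. That heart therefore contains $\Dt$, so it equals $\Dt$, and $\sigma'=\sigma_{z\circ\pi}$.
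\end{proof}

\begin{theorem}[Classification]\label{thm:main}
Let $\sigma$ have positive systole. Then $Z(\delta)\ne0$. Rescale so that $Z=Z_z$. Then $z$ is separated, and there is a permutation $\pi$ of $\ZZ$ such that $z\circ\pi$ has nondecreasing heights. For every such $\pi$ there is an exact autoequivalence $\Psi$ of $\D$ with $\sigma=\Psi\sigma_{z\circ\pi}$.
\end{theorem}

\begin{proof}
The first two assertions are Proposition~\ref{prop:charge}. Since $z$ is separated, there is a bijection $\pi\colon I\to\ZZ$ from an interval $I\subseteq\ZZ$ along which the heights are nondecreasing. Fix any such $\pi$. For small $t>0$, add $\ii t\arctan j$ to $z_{\pi(j)}$. Lemma~\ref{lem:deform} gives a generic stability condition $\sigma^t$ close to $\sigma$. By Proposition~\ref{prop:generic}, $I=\ZZ$ and $\sigma^t=\Psi\sigma_{(z\circ\pi)^t}$. Then $\Psi^{-1}\sigma$ is close to $\sigma_{(z\circ\pi)^t}$ and has central charge $Z_{z\circ\pi}$. By definition it is $\sigma_{z\circ\pi}$.
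\end{proof}

This proves Theorem B. Indeed, $\sigma_z$ has positive systole for separated $z$. Two separated sequences with the same image in $\CC/\ZZ$ up to translation differ by a permutation, a constant, and a sequence of integers. The permutation is covered by Theorem~\ref{thm:main}, the constant does not change $\sigma_z$, and the integers are absorbed by a Nygaard modification.

\section{A stability condition of systole zero}

We let the marked points accumulate at a finite height and then move one point above that height. For $0\le s\le3$, let $Z_s$ be the central charge of the sequence
\[
 z_j=\ii j\quad(j\le-1),\qquad z_0=\tfrac12+\ii s,\qquad z_j=\ii\,(2-1/j)\quad(j\ge1).
\]

\begin{theorem}\label{thm:exotic}
There is a locally finite stability condition with central charge $Z_3$. It is not obtained from any $\sigma_z$, with $z$ admissible, by an autoequivalence and a rescaling.
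\end{theorem}

\begin{proof}
Let $(Z_s,\cP)$ be a stability condition in which each $\cP(\phi)$ has finite length. We claim that $\cP(I)$ has finite length for every interval $I$ of length $1/16$. It suffices to find an additive function with a positive lower bound on the stable objects in $\cP(I)$.

If $I$ misses $\frac12+\ZZ$, one of $\pm\operatorname{Re}Z_s$ works, since it takes values in $\frac12\ZZ$. Otherwise we may assume $\frac12\in I$. A stable object in $\cP(I)$ then has a root class $e_b-e_a+d\delta$ of positive height. A root with indices $0$ and $j\ge1$ has $|\operatorname{Re}Z_s|\ge\frac12$ and $|\operatorname{Im}Z_s|\le2$. It cannot occur, because $\arctan\frac14>\pi/16$. For all other pairs of indices, positive height implies $a<b$. So $\sum_j\rk^j$, which equals $b-a$, is at least $1$. This proves the claim.

For $s=0$ the sequence is increasing, and Proposition~\ref{prop:hn} gives such a stability condition. If $Z_s$ and $Z_{s'}$ differ on a root $v$, then $v$ involves $e_0$, so the difference is $|s-s'|$ and $|Z_s(v)|\ge\frac12$. Hence $|Z_{s'}(E)-Z_s(E)|\le2|s-s'|\,|Z_s(E)|$ for all semistable $E$. By the claim, Bridgeland's deformation theorem applies with $\varepsilon_0=1/128$ and a step size independent of $s$. We reach $s=3$ in finitely many steps.

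An autoequivalence preserves bricks. Every root is the class of a brick, namely a shift of a modification of some $X(a,b)$. By Proposition~\ref{prop:brick}, an autoequivalence thus sends all the classes $v+d\delta$, for a fixed root $v$, to classes of square at most $2$. It follows that it sends $\delta$ to $\pm\delta$, and roots to roots.

So the following property of a central charge with $Z(\delta)=-1$ is invariant under autoequivalences and rescaling: modulo $\delta$, each root is a sum of two roots of positive height in only finitely many ways. The property holds for $Z_z$ with $z$ admissible, since finitely many heights lie between any two given ones. It fails for $Z_3$, because $e_0-e_1=(e_0-e_j)+(e_j-e_1)$ for every $j\ge2$.
\end{proof}

\begin{thebibliography}{Eke86}

\bibitem[BDL]{BDL} A. Bapat, A. Deopurkar and A. M. Licata, \emph{Spherical objects and stability conditions on 2-Calabi--Yau quiver categories}, arXiv:2108.09155.

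\bibitem[Bha]{Bha} B. Bhatt, \emph{Prismatic $F$-gauges}, lecture notes, Princeton University, 2022.

\bibitem[Bri07]{Bri07} T. Bridgeland, \emph{Stability conditions on triangulated categories}, Ann. of Math. 166 (2007), 317--345.

\bibitem[Bri09]{Bri09} T. Bridgeland, \emph{Stability conditions and Kleinian singularities}, Int. Math. Res. Not. (2009), 4142--4157.

\bibitem[DW]{DW} I. Dynnikov and B. Wiest, \emph{On the complexity of braids}, J. Eur. Math. Soc. 9 (2007), 801--840.

\bibitem[Eke84]{Eke84} T. Ekedahl, \emph{On the multiplicative properties of the de Rham--Witt complex. I}, Ark. Mat. 22 (1984), 185--239.

\bibitem[Eke86]{Eke86} T. Ekedahl, \emph{Diagonal complexes and $F$-gauge structures}, Hermann, Paris, 1986.

\bibitem[Fus]{Fus} R. Fushimi, \emph{Bridgeland stability conditions and derived base change}, arXiv:2612.46312.

\bibitem[HKK]{HKK} F. Haiden, L. Katzarkov and M. Kontsevich, \emph{Flat surfaces and stability structures}, Publ. Math. IH\'ES 126 (2017), 247--318.

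\bibitem[Huy]{Huy} D. Huybrechts, \emph{Fourier--Mukai transforms in algebraic geometry}, Oxford University Press, 2006.

\bibitem[HMS]{HMS} D. Huybrechts, E. Macr\`i and P. Stellari, \emph{Stability conditions for generic K3 categories}, Compos. Math. 144 (2008), 134--162.

\bibitem[IR]{IR} L. Illusie and M. Raynaud, \emph{Les suites spectrales associ\'ees au complexe de de Rham--Witt}, Publ. Math. IH\'ES 57 (1983), 73--212.

\bibitem[IUU]{IUU} A. Ishii, K. Ueda and H. Uehara, \emph{Stability conditions on $A_n$-singularities}, J. Differential Geom. 84 (2010), 87--126.

\bibitem[Mil]{Mil} J. S. Milne, \emph{Duality in the flat cohomology of a surface}, Ann. Sci. \'Ec. Norm. Sup\'er. 9 (1976), 171--201.

\bibitem[Ouc]{Ouc} G. Ouchi, \emph{Connected components of spaces of stability conditions on twisted K3 surfaces}, arXiv:2612.44494.

\bibitem[ST]{ST} P. Seidel and R. Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. 108 (2001), 37--108.

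\bibitem[Ser]{Ser} J.-P. Serre, \emph{Groupes proalg\'ebriques}, Publ. Math. IH\'ES 7 (1960), 5--67.

\bibitem[Tho]{Tho} R. P. Thomas, \emph{Stability conditions and the braid group}, Comm. Anal. Geom. 14 (2006), 135--161.

\bibitem[YH]{YH} S. \"O. Yurtta\c s and T. Hall, \emph{Counting components of an integral lamination}, arXiv:1512.08341.

\bibitem[Zha]{Zha} Y. Zhang, \emph{Harder--Narasimhan filtration of torsion $F$-gauges}, arXiv:2609.27089.

\end{thebibliography}

\end{document}
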